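\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[noend,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\load}{\mathrm{load}}

\title{Proportional Representation from a Poll:\\ Sample Complexity Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many ranked ballots must be sampled to elect $k$ candidates so
that, with probability $1-\delta$, the committee is proportional for the solid
coalitions of the whole population. Upper bounds for this problem were left
open by Kehne. We show that for the Hare quota $O(k^3\log(1/\delta))$ ballots
suffice, no matter how many candidates there are. This is optimal up to a
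constant factor when $\delta$ is polynomially small in $k$, and up to a factor
of $O((\log\log k)^2)$ for every $\delta\le 1/1000$. We obtain equally precise
bounds for every quota between those of Droop and Hare.
\end{abstract}

\section{Introduction}\label{sec:intro}

A committee is meant to represent a population, but often only a small part of
the population can be asked for its opinion. In this paper we study how large a
random sample of voters must be if the elected committee is to be proportional
for all the voters, including those who were never consulted.

Consider, for example, an online platform whose users have written a very large
number $m$ of statements on some issue. The platform wants to display $k$ of
them. A natural requirement is that if an $\frac{\ell}{k}$ fraction of the users
prefer every statement in some set $B$ to every statement outside of it, then at
least $\ell$ statements from $B$ are displayed (or all of them, if $B$ has fewer
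than $\ell$ members). This is Dummett's \emph{proportionality for solid
coalitions} (PSC)~\cite{dummett}. If all the rankings were known, the platform
could meet it by running the single transferable vote (STV)~\cite{tideman}.
Instead, it only has the rankings of $n$ randomly chosen users.

Some sampling error can be tolerated. The requirement above uses the \emph{Hare
quota} $\frac1k$, whereas STV already guarantees a seat to every group that
exceeds the \emph{Droop quota} $\frac1{k+1}$. However, the margin between the two
is only about $\frac{1}{k^2}$, and there are $2^m$ sets $B$ to worry about. When
$m$ is large, a sample can greatly overstate the support of some of these sets,
and a voting rule then spends seats on coalitions that are not there.

Kehne~\cite{kehne} recently studied the sample complexity of proportionality,
mainly for approval ballots. For ranked ballots he showed that one of his lower
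bounds carries over to PSC, and that no finite sample suffices for the Droop
quota itself. He left the question of upper bounds for PSC
open~\cite[Section~7]{kehne}.

We answer this question. Let us write the quota as $\frac{1+\epsilon}{k+1}$, where
$0<\epsilon\le\frac1k$, so that $\epsilon=\frac1k$ gives the Hare quota, and let
$\delta$ be the allowed probability of failure. Our results are as follows:
\begin{enumerate}
\item For large $k$ and $\delta\le 1/1000$, every algorithm needs
  $\Omega\bigl(\frac{k\log(1/\delta)}{\epsilon^2(\log\log k)^2}\bigr)$ ballots,
  even if there are only $k+1$ candidates. The doubly logarithmic factor
  disappears when $\delta$ is polynomially small in $k$
  (Theorem~\ref{thm:lower}).
\item Every rule that satisfies PSC for the Droop quota, such as STV, succeeds
  with $O\bigl(\frac{k}{\epsilon^2}\log\frac{k}{\delta}\bigr)$ ballots
  (Theorem~\ref{thm:droop}).
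\item A randomized polynomial-time variant of STV succeeds with
  $O\bigl(\frac{k}{\epsilon^2}\log\frac{1}{\delta}\bigr)$ ballots
  (Theorem~\ref{thm:upper}). For the Hare quota, $24k^2(k+1)\ln(4/\delta)$
  ballots are enough.
\end{enumerate}
Neither upper bound depends on $m$. Together, the results determine the sample
complexity up to a constant factor whenever $\delta\le k^{-\Omega(1)}$. For
larger $\delta$ a gap of at most $O((\log\log k)^2)$ remains, and we do not
close it.

The work closest to ours is that of Kehne~\cite{kehne}, who posed the problem and
gave a lower bound for it. The new ingredient in our lower bound is a hierarchy
of nested coalitions. Sampling has also been studied as a way of predicting the
outcome of a given single-winner rule, for example by Bhattacharyya and
Dey~\cite{bhattacharyya-dey}. There one assumes a margin of victory, whereas we
assume nothing about the population. Rules other than STV that satisfy PSC were
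given by Aziz and Lee~\cite{aziz-lee} and by Aziz et al.~\cite{scr}, and
lotteries over PSC committees were studied by Peters~\cite{peters}.

On the technical side, we use the classical argument for the proportionality of
STV, by which a solid coalition spends votes only on its own candidates for as
long as one of them is still running (see, e.g.,~\cite{tideman,aziz-lee}). The
general idea of randomizing a data-dependent choice so that it does not overfit
the sample is familiar from adaptive data analysis~\cite{dwork}. Our lower bound
uses the standard method of comparing likelihoods under a prior
distribution~\cite{tsybakov}.

\section{Preliminaries}\label{sec:prelim}

We begin with populations and solid coalitions, then state the sampling problem,
and finish with the probabilistic facts that we need.\medskip

\noindent\textbf{Populations, Claims, Proportionality.}\quad
Let $A$ be a set of $m$ \emph{candidates} and let $k$ be an integer with
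$1\le k<m$. A \emph{committee} is a $k$-element subset of $A$, a \emph{ballot} is
a strict linear order over $A$, and a \emph{population} is a probability
distribution over ballots. A ballot \emph{supports} a nonempty set
$B\subseteq A$ if it ranks every member of $B$ above every member of
$A\setminus B$. We write $p(B)$ for the probability that a ballot drawn from the
population supports $B$. Throughout the paper, the \emph{quota} is
\[
  \theta=\frac{1+\epsilon}{k+1},\qquad\text{where }0<\epsilon\le 1 .
\]

\begin{definition}
A \emph{claim} is a pair $(B,\ell)$, where $B\subseteq A$ and $\ell$ is an
integer, such that $1\le\ell\le|B|$ and $p(B)\ge\ell\theta$. A committee $W$
\emph{meets} this claim if $|W\cap B|\ge\ell$. It satisfies $\theta$-PSC if it
meets every claim.
\end{definition}

Equivalently, $p(B)\ge\ell\theta$ must imply $|W\cap B|\ge\min(\ell,|B|)$, which
is the usual formulation. We call a voting rule \emph{Droop-proportional} if,
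given any $n$ ballots, it elects at least $\min(\ell,|B|)$ members of each set $B$
that is supported by more than $\frac{\ell n}{k+1}$ of them.\medskip

\noindent\textbf{The Sampling Problem.}\quad
An algorithm is given $A$, $k$, $\epsilon$, $\delta$, and $n$ ballots drawn
independently from an unknown population. It may use randomness and it has to
output a committee.

\begin{definition}
The \emph{sample complexity} $n(k,\epsilon,\delta)$ is the least $n$ for which
there is an algorithm that, for every $A$ and every population over $A$, outputs
a committee satisfying $\theta$-PSC with probability at least $1-\delta$.
\end{definition}

\noindent\textbf{Probabilistic Tools.}\quad
We use the following Chernoff bound~\cite{mitzenmacher-upfal}. If $X$ is a
binomial random variable with mean $\mu>0$, then for every $s\ge0$ we have
\begin{equation}\label{eq:chernoff}
  \Pr(X\le\mu-s)\le\exp\bigl(-s^2/(2\mu)\bigr).
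\end{equation}
We also use the fact that independent Poisson variables, conditioned on their
sum, are multinomially distributed with probabilities proportional to their
means. For $B\subseteq A$, we write $\one_B\in\mathbb R^A$ for the indicator
vector of $B$.

\section{Hardness of Sampling}\label{sec:lower}

In this section we show that many ballots are needed even when $m=k+1$, so that
an algorithm only has to name one candidate to leave out. It must avoid every set
$B$ with $p(B)\ge|B|\theta$.

The obvious choice is a candidate who does exceptionally badly in the sample, and
among $k+1$ candidates some will do so by chance. Our construction makes such an
observation ambiguous. A candidate may do badly because he or she belongs to the
weaker half of a larger set, all of whose members must be elected. If that larger
set does badly too, then it may be the weaker half of a still larger one, and so
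on. About $\log\log k$ levels suffice to cast doubt on every candidate.

\begin{theorem}\label{thm:lower}
There is a constant $k_0$ such that the following holds. Let $k\ge k_0$,
$0<\epsilon\le\frac1k$, and $0<\delta\le\frac1{1000}$, and let $h$ be the least
positive integer with $2^h\ge 8\ln(k+1)/\ln(1/\delta)$. Then
\[
  n(k,\epsilon,\delta)>\frac{(k+1)\ln(1/\delta)}{10^4\,\epsilon^2h^2}.
\]
This holds even if we only consider populations over $k+1$ candidates.
\end{theorem}

\begin{proof}
We set
\[
  L=\ln(1/\delta),\qquad b=2^h,\qquad g=5\epsilon,\qquad
  \nu=\frac{L}{100g^2h^2}.
\]
Uniformly in $\epsilon$ and $\delta$, we have $b=O(\log k)$, $h=O(\log\log k)$,
$g\le 5/k$, and $\nu\ge k^2/(2500h^2)$. We use these facts whenever we say that
something holds for large $k$. The bound in the theorem equals $\nu(k+1)/4$.
Suppose that some algorithm fails with probability at most $\delta$ using
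$n\le\nu(k+1)/4$ ballots.

\medskip\noindent\emph{Ballots.}
Let $|A|=k+1$. We form as many disjoint \emph{blocks} of $b$ candidates as
possible. Let $m'>k+1-b$ be the number of candidates in the blocks. We call the
other candidates \emph{spare}. We view each block as the set of leaves of a
complete binary tree of height $h$, and we identify each node with the set of
leaves below it. Thus a node at level $i$ has $2^i$ members, and each non-spare
candidate $c$ lies in a chain of nodes
\[
  \{c\}=B_0(c)\subset B_1(c)\subset\dots\subset B_h(c).
\]
For such a candidate we fix a ballot $\sigma_c$ that supports all of these nodes.
For a spare candidate $c$ we fix any ballot $\sigma_c$ that ranks $c$ first.

\medskip\noindent\emph{A random population.}
Let $r=\frac{h+1}{2h}$. We define a probability vector
$(\lambda_0,\dots,\lambda_h)$ by
\[
  \lambda_0=\frac1S,\qquad \lambda_i=\frac{r^{i-1}}{2hS}\quad(1\le i\le h),
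\]
where $S\ge1$ is the normalizing constant. For $0\le i\le h$ we have
$r^i\le e\,2^{-i}$. In particular, $\lambda_i\le e\,2^{-i}/h$ for $i\ge1$.

We make each node at level $i$ \emph{active} with probability $\lambda_i/4$,
independently of the other nodes. Each active node at a level $i\ge1$ also picks
one of its two children uniformly at random, and we call this child \emph{weak}.
We refer to the outcome $\omega$ of all these choices as a \emph{configuration}.
The \emph{shift} of an active leaf $B$ is the vector $g\one_B$, and the shift of
an active node $B$ with weak child $B'$ is
\[
  g\bigl((1+h)\one_B-2h\one_{B'}\bigr).
\]
In both cases the shift vanishes outside of $B$ and its entries sum to $g|B|$.

We define $x=x(\omega)\in\mathbb R^A$ by starting with value $1$ for each spare
candidate and value $1-g$ for each other candidate, and then adding the shifts of
all the active nodes. For large $k$ and every $a\in A$ we have
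$|x_a-1|\le g(2+h+h^2)\le\frac14$. In the population of $\omega$, ballot
$\sigma_a$ has probability $x_a/X$, where $X=\sum_{a}x_a$.

Let $\load(\omega)$ be the sum of the sizes of the active nodes. We call $\omega$
\emph{admissible} if $\load(\omega)\le m'/2+b$. For an admissible $\omega$ and
large $k$ we have
\[
  X=k+1-gm'+g\cdot\load(\omega)\le k+1-\frac{g(k+1)}{5}
   =(1-\epsilon)(k+1)\le\frac1\theta .
\]
We say that a candidate $c$ is \emph{covered} in $\omega$ if $c$ is spare or
belongs to an active node. We claim that if $\omega$ is admissible, then every
committee that satisfies $\theta$-PSC contains all the covered candidates. For a
spare $c$, this holds because $p(\{c\})=1/X\ge\theta$. For any other covered $c$,
let $B$ be the largest active node that contains $c$. All the shifts that affect
$B$ come from nodes contained in $B$, and one of these nodes is $B$ itself. Hence
$\sum_{a\in B}x_a\ge(1-g)|B|+g|B|=|B|$, and $(B,|B|)$ is a claim.

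\medskip\noindent\emph{The sample.}
Given $\omega$, let $N=(N_a)_{a\in A}$ consist of independent Poisson variables
with means $\nu x_a$. We write $P(\omega,N)$ for the joint probability of $\omega$
and $N$. If $\sum_aN_a\ge n$, then we take $N_a$ copies of each ballot $\sigma_a$,
shuffle them uniformly, and run the algorithm on the first $n$. Let
$\varphi(c\mid N)$ be the probability that it leaves out $c$. If
$\sum_aN_a<n$, we set $\varphi(c\mid N)=0$. Note that $\varphi$ does not depend on
$\omega$. Conditioned on $\omega$ and on any value of $\sum_aN_a$ that is at least
$n$, the algorithm receives $n$ independent ballots from the population of
$\omega$. Therefore
\begin{equation}\label{eq:error}
  F:=\sum_{\omega\text{ admissible}}\ \sum_N\ \sum_{c\text{ covered in }\omega}
  P(\omega,N)\,\varphi(c\mid N)\le\delta .
\end{equation}

We call a pair $(\omega,N)$ \emph{typical} if all of the following hold:
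\begin{enumerate}
\item[(a)] $\load(\omega)\le m'/2$,
\item[(b)] $\sum_aN_a\ge n$,
\item[(c)] $N_a\le2\nu$ for every $a\in A$, and
\item[(d)] $\sum_{a\in T}(N_a/x_a-\nu)\ge-2\sqrt{\nu b\ln(k+1)}$ for every block
  $T$.
\end{enumerate}
The expected load is $m'/4$, so (a) holds with probability at least $\frac12$.
Now fix $\omega$. The sum $\sum_aN_a$ is a Poisson variable with mean at least
$\frac34\nu(k+1)\ge3n$. By Chebyshev's inequality, (b) fails with probability at
most $3/(\nu(k+1))$ and (c) fails with probability at most $3(k+1)/\nu$. For (d),
observe that for $s\ge0$ we have
\[
  \E\bigl(e^{-s(N_a/x_a-\nu)}\bigr)
  =\exp\bigl(\nu x_a(e^{-s/x_a}-1+s/x_a)\bigr)
  \le\exp\Bigl(\frac{\nu s^2}{2x_a}\Bigr)\le\exp\Bigl(\frac{2\nu s^2}{3}\Bigr).
\]
It follows that the sum over a block is less than $-u$ with probability at most
$\exp(-3u^2/(8\nu b))$. Thus (d) fails for a given block with probability at most
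$(k+1)^{-3/2}$. Altogether, for large $k$, the pair $(\omega,N)$ is typical with
probability at least $\frac13$.

\medskip\noindent\emph{Comparing likelihoods.}
Fix a typical pair $(\omega,N)$ and a candidate $c$ that is not covered in
$\omega$. We write $x=x(\omega)$ and $B_i=B_i(c)$. For $0\le i\le h$, let
$\omega_i$ be obtained from $\omega$ by activating $B_i$, with weak child
$B_{i-1}$ if $i\ge1$. Let $v_i$ be the corresponding shift, so that
$x(\omega_i)=x+v_i$. By (a), each $\omega_i$ is admissible, and $c$ is covered in
it. We will show that
\begin{equation}\label{eq:compare}
  \sum_{i=0}^hP(\omega_i,N)\ge\frac{\sqrt\delta}{8}\,P(\omega,N).
\end{equation}

The ratio of the probability of $\omega_i$ to that of $\omega$ is at least
$\lambda_i/8$. Let $R_i$ be the ratio of the probability of $N$ given $\omega_i$
to its probability given $\omega$. For large $k$ we have
$|v_i(a)|/x_a\le\frac12$. Since $\ln(1+u)\ge u-u^2$ for $|u|\le\frac12$, and since
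$N_a/x_a^2\le4\nu$ by (c), we get
\begin{align}
  \ln R_i&=\sum_a\Bigl(N_a\ln\Bigl(1+\frac{v_i(a)}{x_a}\Bigr)-\nu v_i(a)\Bigr)
  \notag\\
  &\ge\sum_av_i(a)\Bigl(\frac{N_a}{x_a}-\nu\Bigr)-4\nu\|v_i\|_2^2 .
  \label{eq:logratio}
\end{align}
We average this inequality with weights $\lambda_i$. We have
$\lambda_0v_0=\frac gS\one_{B_0}$ and, for $i\ge1$,
$\lambda_iv_i=\frac gS(r^i\one_{B_i}-r^{i-1}\one_{B_{i-1}})$. The sum telescopes,
and so
\[
  \sum_{i=0}^h\lambda_iv_i=\frac{gr^h}{S}\one_{B_h},
  \qquad\text{where } 0<\frac{gr^h}{S}\le\frac{eg}{b}.
\]
Further, $\|v_0\|_2^2=g^2$ and $\|v_i\|_2^2=g^22^i(1+h^2)\le2g^2h^22^i$ for
$i\ge1$. Hence
\[
  \sum_{i=0}^h\lambda_i\|v_i\|_2^2\le g^2(1+2eh^2)\le7g^2h^2 .
\]
We now use~\eqref{eq:logratio}, condition (d) for the block $B_h$, the equality
$\nu g^2h^2=L/100$, and the inequality $\ln(k+1)/b\le L/8$. We obtain
\[
  \sum_{i=0}^h\lambda_i\ln R_i
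  \ge-2e\sqrt{\frac{\nu g^2\ln(k+1)}{b}}-28\nu g^2h^2
  \ge-\frac{2eL}{\sqrt{800}}-\frac{28L}{100}\ge-\frac L2 .
\]
By Jensen's inequality, $\sum_i\lambda_iR_i\ge e^{-L/2}=\sqrt\delta$. This
proves~\eqref{eq:compare}.

\medskip\noindent\emph{The contradiction.}
We sum $P(\omega,N)\varphi(c\mid N)$ over all typical pairs and all candidates
$c$. By (b), the result is the probability of a typical pair, which is at least
$\frac13$. The terms in which $c$ is covered contribute at most $F$. To each of
the other terms we apply~\eqref{eq:compare}. For a fixed $c$, the configuration
$\omega_i$ determines both $\omega$ and $i$, because exactly one of its active
nodes contains $c$. Thus no term of~\eqref{eq:error} is used twice, and these
terms contribute at most $8F/\sqrt\delta$. We conclude that
$\frac13\le\delta+8\sqrt\delta$, which is false for $\delta\le\frac1{1000}$.
\end{proof}

\section{Sampling Algorithms}\label{sec:upper}

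We now show that the bound of Theorem~\ref{thm:lower} can almost be attained, for
any number of candidates. We will not try to estimate $p(B)$ for all sets $B$.
In our analysis it does not matter which sets the sample overrates. We only need
to control by how much it underrates a few sets, and these depend on the
population alone.

We call a claim $(B,\ell)$ \emph{minimal} if there is no claim $(B',\ell)$ with
$B'\subsetneq B$.

\begin{proposition}\label{prop:minimal}
A committee that meets every minimal claim satisfies $\theta$-PSC. For each
$\ell$, there are at most $\frac{1}{\ell\theta}$ minimal claims of the form
$(B,\ell)$.
\end{proposition}

\begin{proof}
For each claim $(B,\ell)$ there is a minimal claim $(B',\ell)$ with
$B'\subseteq B$, and a committee that meets the latter also meets the former.
Next, any two sets supported by the same ballot are nested, whereas the sets of
two distinct minimal claims with the same $\ell$ are not. So, for a fixed $\ell$,
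the events that a ballot supports these sets are pairwise disjoint. Each of them
has probability at least $\ell\theta$.
\end{proof}

\subsection{Droop-Proportional Rules}

Proposition~\ref{prop:minimal} already gives a guarantee for the most direct
approach, which is to apply a standard rule to the sample.

\begin{theorem}\label{thm:droop}
Let $0<\epsilon\le1$ and $0<\delta<1$. If
\[
  n\ge\frac{4(k+1)}{\epsilon^2}\ln\frac{2(k+1)}{\delta},
\]
then every Droop-proportional rule, applied to $n$ sampled ballots, outputs a
committee that satisfies $\theta$-PSC with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Let $y=\exp\bigl(-\frac{n\epsilon^2}{4(k+1)}\bigr)$, so that
$y\le\frac{\delta}{2(k+1)}$. Consider a minimal claim $(B,\ell)$. The number of
sampled ballots that support $B$ stochastically dominates a binomial variable
with mean $n\ell\theta$. The rule meets the claim unless this number is at most
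$\frac{n\ell}{k+1}$. By~\eqref{eq:chernoff}, this happens with probability at most
$\exp\bigl(-\frac{n\ell\epsilon^2}{2(1+\epsilon)(k+1)}\bigr)\le y^\ell$. By
Proposition~\ref{prop:minimal}, the total probability of failure is at most
$(k+1)\sum_{\ell\ge1}y^\ell\le2(k+1)y\le\delta$.
\end{proof}

\subsection{A Randomized Variant of STV}

The sample in Theorem~\ref{thm:droop} is large enough for all the minimal claims
to exceed their Droop quotas at once, and this is the source of the $\log k$
factor. With fewer ballots some of the claims may fall short of the quota in the
sample, and we have to meet them anyway.

Algorithm~\ref{alg:stv} does so by making two changes to STV. First, it uses a
quota halfway between the Droop quota and $\theta$. We scale the ballots so that
this quota equals $1$, which makes their total weight
\[
  V=\frac{k+1}{1+\epsilon/2}.
\]
Second, unless some candidate is far below the quota, it chooses the candidate to
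eliminate at random, with probability proportional to the square of the missing
weight. A candidate whom the sample slightly underrates then shares the risk of
elimination with many others.

\begin{algorithm}[t]
\small
\DontPrintSemicolon
\SetKwInput{KwNotation}{Notation}
\KwNotation{$E$ is the set of elected candidates and $H$ is the set of candidates
who are still running. Each ballot \emph{counts for} its top candidate in $H$,
and $t(c)$ is the total weight of the ballots that currently count for $c$.}
$E\leftarrow\emptyset$; $H\leftarrow A$; give each sampled ballot weight $V/n$\;
\While{$|E|+|H|>k$}{
  \uIf{some $c\in H$ has $t(c)\ge1$}{
    multiply the weight of each ballot that counts for $c$ by $1-1/t(c)$\;
    move $c$ from $H$ to $E$\;
  }
  \uElseIf{some $c\in H$ has $t(c)<\frac12$}{
    remove $c$ from $H$ \quad(a \emph{direct} elimination)\;
  }
  \Else{
    draw $c\in H$ with probability proportional to $(1-t(c))^2$\;
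    remove $c$ from $H$ \quad(a \emph{random} elimination)\;
  }
}
\Return{$E\cup H$}\;
\caption{STV with randomized eliminations.}
\label{alg:stv}
\end{algorithm}

Each election removes exactly one unit of weight, so the total weight is always
$V-|E|$. Hence $|E|\le V<k+1$, and $H$ is nonempty inside the loop. Each
iteration shrinks $H$ and decreases $|E|+|H|$ by at most one. Thus the algorithm
returns exactly $k$ candidates after at most $m$ iterations. We write
\[
  \Delta=k+1-V=\frac{\epsilon V}{2}.
\]
For a claim $(B,\ell)$, let $Y$ be the total initial weight of the sampled ballots
that support $B$. We call $Z=\max(0,\ell-Y)$ the \emph{deficit} of the claim. We
first bound the risk to a claim in terms of its deficit, and then we bound the
deficit.

\begin{lemma}\label{lem:risk}
Fix a sample and a claim $(B,\ell)$ with deficit $Z\le\frac12$. The probability
that Algorithm~\ref{alg:stv} does not meet this claim is at most
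$\frac{8(1+\Delta)}{\epsilon^2V}Z^2$.
\end{lemma}

\begin{proof}
Initially $|B\cap(E\cup H)|=|B|\ge\ell$. So, if the claim is not met, then a member
of $B$ is eliminated at a moment when $|B\cap(E\cup H)|=\ell$.

Consider any elimination step at which $|B\cap(E\cup H)|=\ell$ and
$B\cap H\ne\emptyset$. For $c\in H$, let $d(c)=1-t(c)$. These numbers are
positive, since otherwise the algorithm would elect a candidate. The set
$B\cap H$ has been nonempty from the start, so the ballots that support $B$ have
only ever counted for members of $B$. They have therefore lost at most
$|B\cap E|$ units of weight, and all of their remaining weight counts for members
of $B\cap H$. This gives
\begin{equation}\label{eq:inside}
  \sum_{c\in B\cap H}d(c)\le|B\cap H|-\bigl(Y-|B\cap E|\bigr)=\ell-Y\le Z .
\end{equation}
In particular, $t(c)\ge\frac12$ for all $c\in B\cap H$, so this step cannot
eliminate a member of $B$ directly.

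Suppose that the step is a random elimination, and let $M=|E|+|H|$. Every
candidate in $H$ has $t(c)\ge\frac12$, so $|H|\le2V$. Also,
$\sum_{c\in H}d(c)=|H|-(V-|E|)=M-V$. By the Cauchy--Schwarz inequality,
\[
  \sum_{c\in H}d(c)^2\ge\frac{(M-V)^2}{2V}.
\]
By~\eqref{eq:inside}, $\sum_{c\in B\cap H}d(c)^2\le Z^2$. Thus, whatever happened
in the earlier steps, this step eliminates a member of $B$ with probability at
most $2VZ^2/(M-V)^2$.

There is at most one elimination for each value $M\ge k+1$. Summing over these
values, we see that the claim fails with probability at most
\[
  2VZ^2\sum_{j\ge0}\frac1{(\Delta+j)^2}
  \le2VZ^2\Bigl(\frac1{\Delta^2}+\frac1\Delta\Bigr)
  =\frac{8(1+\Delta)}{\epsilon^2V}Z^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:deficit}
Let $\tau=\frac{n\epsilon^2}{24V}$, and let $Z$ be the deficit of a claim
$(B,\ell)$ in a random sample of $n$ ballots. For every $z\ge0$ we have
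\[
  \Pr(Z>z)\le e^{-\ell\tau}\,e^{-6\tau z/\epsilon}.
\]
Consequently, $\E(Z^2)\le\frac{\epsilon^2}{18\tau^2}e^{-\ell\tau}$.
\end{lemma}

\begin{proof}
The variable $\frac nVY$ is binomial with parameters $n$ and $p(B)\ge\ell\theta$.
By stochastic domination we may assume that $p(B)=\ell\theta$. Then $Y$ has mean
$\mu=\ell\frac{1+\epsilon}{1+\epsilon/2}$. Since $\epsilon\le1$, we have
$\ell(1+\frac\epsilon3)\le\mu\le\frac43\ell$. If $Z>z$, then
$Y\le\mu-(\frac{\ell\epsilon}{3}+z)$. By~\eqref{eq:chernoff},
\[
  \Pr(Z>z)
  \le\exp\Bigl(-\frac{3n}{8V\ell}\Bigl(\frac{\ell\epsilon}{3}+z\Bigr)^2\Bigr)
  \le\exp\Bigl(-\frac{n\ell\epsilon^2}{24V}-\frac{n\epsilon z}{4V}\Bigr),
\]
which is the first bound. The second one follows from
$\E(Z^2)=\int_0^\infty2z\Pr(Z>z)\,dz$.
\end{proof}

The factor $\frac1V$ in Lemma~\ref{lem:risk} cancels the number of minimal claims
for each $\ell$. This is why the union bound no longer costs a logarithm of $k$.

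\begin{theorem}\label{thm:upper}
Let $0<\epsilon\le1$ and $0<\delta\le\frac12$. If
\[
  n\ge\frac{24(k+1)}{\epsilon^2}\ln\frac{2(1+\epsilon k)}{\delta},
\]
then Algorithm~\ref{alg:stv}, applied to $n$ sampled ballots, outputs a committee
that satisfies $\theta$-PSC with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Since $V\le k+1$, we have $\tau\ge\ln\frac{2(1+\epsilon k)}{\delta}>1$. Consider a
minimal claim $(B,\ell)$ with deficit $Z$. By Lemma~\ref{lem:deficit} and the
inequality $e^{-u}\le\frac1{eu}$ for $u>0$,
\[
  \Pr\bigl(Z>\tfrac12\bigr)\le e^{-\ell\tau}e^{-3/\epsilon}
  \le\frac\epsilon8e^{-\ell\tau}=\frac{\Delta}{4V}e^{-\ell\tau}.
\]
By Lemmas~\ref{lem:risk} and~\ref{lem:deficit}, the probability that the claim is
not met is therefore at most
\[
  \Pr\bigl(Z>\tfrac12\bigr)+\frac{8(1+\Delta)}{\epsilon^2V}\E(Z^2)
  \le\Bigl(\frac14+\frac49\Bigr)\frac{1+\Delta}{V}e^{-\ell\tau}
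  \le\frac{1+\Delta}{V}e^{-\ell\tau}.
\]
By Proposition~\ref{prop:minimal}, for each $\ell$ there are at most
$\frac1\theta\le V$ minimal claims. Also,
$\Delta\le\frac{\epsilon(k+1)}{2}\le\epsilon k$. Thus the algorithm fails with
probability at most
\[
  (1+\Delta)\sum_{\ell\ge1}e^{-\ell\tau}\le2(1+\epsilon k)e^{-\tau}\le\delta .
  \qedhere
\]
\end{proof}

For quotas up to the Hare quota we have $\epsilon k\le1$. In
Theorem~\ref{thm:lower} we always have $h=O(\log\log k)$, and $h$ is bounded by a
constant when $\delta$ is polynomially small in $k$. Putting the two theorems
together, we obtain our main result.

\begin{corollary}\label{cor:main}
For $k\ge k_0$, $0<\epsilon\le\frac1k$, and $0<\delta\le\frac1{1000}$, we have
\[
  \Omega\Bigl(\frac{k\log(1/\delta)}{\epsilon^2(\log\log k)^2}\Bigr)
  \le n(k,\epsilon,\delta)
  \le O\Bigl(\frac{k\log(1/\delta)}{\epsilon^2}\Bigr).
\]
If, in addition, $\delta\le k^{-\gamma}$ for a fixed $\gamma>0$, then
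$n(k,\epsilon,\delta)=\Theta(k\epsilon^{-2}\log(1/\delta))$. For the Hare quota
this is $\Theta(k^3\log(1/\delta))$.
\end{corollary}

\section{Conclusions}\label{sec:conclusions}

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & constant $\delta\le\frac1{1000}$ & $\delta\le k^{-\Omega(1)}$\\
\hline
Any algorithm (Theorem~\ref{thm:lower})
  & $\Omega(k^3/(\log\log k)^2)$ & $\Omega(k^3\log(1/\delta))$\\
\hline
Droop-proportional rules (Theorem~\ref{thm:droop})
  & $O(k^3\log k)$ & $O(k^3\log(1/\delta))$\\
\hline
Algorithm~\ref{alg:stv} (Theorem~\ref{thm:upper})
  & $O(k^3)$ & $O(k^3\log(1/\delta))$\\
\hline
\end{tabular}
\caption{Bounds on the number of sampled ballots for PSC with the Hare quota. For
the quota $\frac{1+\epsilon}{k+1}$ with $\epsilon\le\frac1k$, replace $k^3$ with
$k/\epsilon^2$.}
\label{tab:summary}
\end{table}

We have shown that proportionality for solid coalitions can be guaranteed from a
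sample whose size depends only on the number of seats, the quota, and the allowed
probability of failure. When this probability is polynomially small in $k$, every
Droop-proportional rule uses an optimal number of ballots, up to a constant
factor. When it is a constant, randomizing the eliminations of STV improves our
upper bound by a factor of $\log k$. The bounds are collected in
Table~\ref{tab:summary}.

Two questions remain. The first is whether the factor $(\log\log k)^2$ can be
removed from the lower bound, or whether an algorithm can save it. The second
concerns stronger axioms for ranked ballots, such as those of Brill and
Peters~\cite{brill-peters}. There the sets that a voter helps to claim need not be
nested, so Proposition~\ref{prop:minimal} does not apply.

\end{document}
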